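\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{thmKKW}{Theorem (Kim--Kim--Won)}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}

\title[K-unstable del Pezzo surfaces without polar cylinders]{K-unstable del Pezzo surfaces without anticanonical polar cylinders:\\ a proof by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kim, Kim and Won proved that infinitely many quasi-smooth well-formed weighted del Pezzo hypersurfaces are K-unstable and contain no anticanonical polar cylinder. We give a short new proof, using surfaces of the form $t^2-xz^2=f(x,y)$. Cylinders are excluded by comparing the degrees of the two sides of a Pell-type identity, with no use of singularities of pairs. We also obtain infinitely many examples of each even index at least $6$.
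\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. An \emph{anticanonical polar cylinder} in a klt Fano variety $S$ is an open subset
\[
S\setminus\Supp D\;\cong\; Z\times\A^1,
\]
where $Z$ is an affine variety and $D\sim_\Q-K_S$ is an effective $\Q$-divisor. \emph{K-unstable} means not K-semistable. Cheltsov, Park, Prokhorov and Zaidenberg conjectured that a klt Fano variety without such a cylinder is K-polystable \cite[Conjecture 1.32]{CPPZ}. This was disproved by the Main Theorem of \cite{KKW}.

\begin{thmKKW}
There are infinitely many quasi-smooth well-formed del Pezzo surfaces with klt singularities in three-dimensional weighted projective spaces which are K-unstable and contain no anticanonical polar cylinder.
\end{thmKKW}

\subsection*{The known proof}
The hard part is to exclude cylinders. For this, \cite{KKW} follows the method of Kishimoto--Prokhorov--Zaidenberg \cite{KPZ14} and Cheltsov--Park--Won \cite{CPW}. One shows that the pencil defined by a cylinder has a base point, and resolves it to see that $(S,D)$ is not log canonical there. Multiplicity bounds confine this point to a coordinate curve. Orbifold intersection estimates at the smooth points and at each singular point of this curve force it into $\Supp D$. A convexity argument then gives a contradiction. All these stages are used even if only one of the series of surfaces in \cite{KKW} is treated. The 2026 survey \cite{DKKW} presents the same counterexamples, and I know of no proof by another method.

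\subsection*{What is new}
We prove the following explicit statement, which implies the theorem above. The \emph{index} of a hypersurface of degree $d$ in $\PP(a_0,\dots,a_3)$ is $\sum a_i-d$.

\begin{theorem}\label{main}
Let $n\ge5$ be odd and let $\ell\ge4$. The hypersurface
\[
S_{n,\ell}=\{\,t^2-xz^2=y^{2\ell}-x^{\ell n}\,\}\subset\PP(2,\,n,\,\ell n-1,\,\ell n)_{x,y,z,t}
\]
is a quasi-smooth well-formed klt del Pezzo surface of index $n+1$. It is K-unstable and contains no anticanonical polar cylinder. For fixed $n$, these surfaces are pairwise non-isomorphic.
\end{theorem}

The new part of the proof is the exclusion of cylinders. A cylinder turns $x,y,z,t$ into polynomials in one variable, and we compare degrees in a single identity (Lemma~\ref{pell}). There is no resolution, log canonical pair, multiplicity estimate or convexity argument. The base point never appears, so there is no case analysis of its position.

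The conclusion is also somewhat stronger. The counterexamples in \cite{KKW} comprise only finitely many systems of weights for each index, whereas Theorem~\ref{main} gives infinitely many for each even index at least $6$. This includes index $6$, for which the introduction of \cite{KKW} anticipated that the conjecture holds. Our surfaces differ from the thirty-five series tabulated in \cite{KKW}; we neither use nor reprove the results on those particular series.

\subsection*{Ideas used}
Lifting a cylinder to the affine cone comes from \cite{KPZ13}. Studying an affine variety through the degree along a cylinder goes back to Makar-Limanov \cite{ML}. Bounding degrees by iterating a Jacobian derivation is the idea behind the Shestakov--Umirbaev inequality, as explained by V\'en\'ereau \cite{V} and Kuroda \cite{Ku}. What we need of these ideas is proved below. K-instability has the same source as in \cite{KKW}: one weight is small compared with the index.

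\section{The surfaces and their K-instability}

Write $S=S_{n,\ell}$ and put
\[
f=y^{2\ell}-x^{\ell n},\qquad F=t^2-xz^2-f,\qquad B=k[x,y,z,t]/(F),\qquad X=\Spec B.
\]
The polynomial $F$ is homogeneous of weight $d=2\ell n$. Its partial derivatives
\[
F_x=\ell n\,x^{\ell n-1}-z^2,\qquad F_y=-2\ell\, y^{2\ell-1},\qquad F_z=-2xz,\qquad F_t=2t
\]
vanish simultaneously only at the origin, so $S$ is quasi-smooth. Any three of the weights include one of the coprime pairs $(2,n)$ and $(\ell n-1,\ell n)$. Any two include one of $2,n,\ell n$, so their greatest common divisor divides $d$. Thus $S$ is well-formed.

We use the following standard properties of quasi-smooth well-formed hypersurfaces \cite{Di,Do,IF}. Here $H$ is the ample Weil divisor class of $\mathcal O_S(1)$.
\begin{itemize}
\item $S$ has only cyclic quotient singularities, so it is klt and $\Q$-factorial.
\item $H^0(S,jH)=B_j$, \ $-K_S\sim(\sum a_i-d)H$, \ and \ $H^2=d/\prod a_i$.
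\item $\Sing S=S\cap\Sing\PP$. Hence $X\setminus\{0\}\to S$ is a $\Gm$-torsor over the smooth locus of $S$.
\end{itemize}
So $S$ is a klt del Pezzo surface with
\[
-K_S\sim(n+1)H,\qquad K_S^2=\frac{(n+1)^2}{n(\ell n-1)}.
\]
For fixed $n$, the number $K_S^2$ determines $\ell$, which proves the last assertion of Theorem~\ref{main}.

By the valuative criterion of Fujita and Li \cite{F,L} (see also \cite{Xu}), if $S$ were K-semistable, then every prime divisor $E\subset S$ would satisfy
\[
\int_0^\infty\vol(-K_S-\tau E)\,d\tau\;\le\; K_S^2 .
\]
The divisor $\{x=0\}\sim2H$ is the sum of the two curves $E,E'$ given by $x=0$, $t=\pm y^\ell$. Therefore
\[
\vol(-K_S-\tau E)\;\ge\;\vol(-K_S-2\tau H)\qquad(\tau\ge0).
\]
This is strict for small $\tau>0$, since both classes are then ample and their squares differ by $2\tau(-K_S\cdot E')+O(\tau^2)$. Hence
\[
\int_0^\infty\vol(-K_S-\tau E)\,d\tau\;>\;K_S^2\int_0^{(n+1)/2}\Bigl(1-\frac{2\tau}{n+1}\Bigr)^2d\tau=\frac{n+1}{6}\,K_S^2\;\ge\; K_S^2,
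\]
and $S$ is K-unstable.

\section{A Pell-type identity}

The threefold $X$ is a family of conics $t^2-xz^2=f$ over the $(x,y)$-plane. Their infinitesimal rotation is the $k[x,y]$-linear derivation $\theta$ of $B$ given by
\[
\theta z=t,\qquad \theta t=xz .
\]

\begin{lemma}\label{pell}
For every $g\in B\setminus k[x,y]$ there are an integer $m\ge1$ and a nonzero $r\in k[x,y]$ such that the element
\[
G=\theta\,(\theta^2-x)(\theta^2-4x)\cdots\bigl(\theta^2-(m-1)^2x\bigr)\,g
\]
(which is $\theta g$ if $m=1$) satisfies
\begin{equation}\label{eq:pell}
(\theta G)^2-m^2x\,G^2=r\,f^{m}.
\end{equation}
\end{lemma}

\begin{proof}
The $k[x,y]$-module $B$ is free with basis $z^i,\,tz^i$ $(i\ge0)$. So we can write
\[
g=az^m+btz^{m-1}+(\text{terms of degree less than $m$ in $z,t$}),
\]
where $m\ge1$ and $a,b\in k[x,y]$ are not both zero.

Adjoin $u=\sqrt x$ to $B$, set $\theta u=0$, and put $w_\pm=t\pm uz$. Then
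\[
\theta w_\pm=\pm u\,w_\pm,\qquad w_+w_-=f .
\]
Substituting $2uz=w_+-w_-$ and $2ut=u(w_++w_-)$, and replacing each product $w_+w_-$ by $f$, we get
\[
(2u)^mg=c_0+\sum_{j=1}^m\bigl(c_jw_+^j+c_{-j}w_-^j\bigr),\qquad c_i\in k[u,y],\quad c_m=a+bu .
\]
On the summand with coefficient $c_i$, the operator $\theta$ acts as multiplication by $iu$. So the operator
\[
\prod_{j=-m}^{m-1}(\theta-ju)=(\theta+mu)\,\theta\prod_{j=1}^{m-1}(\theta^2-j^2x)
\]
kills every summand except $c_mw_+^m$, which it multiplies by $(2m)!\,u^{2m}$. After cancelling $(2u)^m$ we obtain
\[
\theta G+muG=\kappa\,u^m(a+bu)\,w_+^m,\qquad \kappa=(2m)!/2^m .
\]
Multiply this equation by its conjugate under $u\mapsto-u$. The result is \eqref{eq:pell} with $r=\kappa^2(-x)^m(a^2-xb^2)$. Finally, $r\neq0$ because $x$ is not a square in $k(x,y)$.
\end{proof}

\section{There is no cylinder}

Suppose that $U=S\setminus\Supp D\cong Z\times\A^1$ is an anticanonical polar cylinder.

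\subsection*{Step 1: the elements of $B$ become polynomials in one variable}
Since $D\sim_\Q(n+1)H$, a multiple of $D$ is cut out by a homogeneous element $h\in B$ of positive weight. As $U$ is normal, the curve $Z$ is smooth, and so is $U$. Hence $\Spec B[1/h]\to U$ is a $\Gm$-torsor. Since $\Pic(Z\times\A^1)=\Pic Z$, it is the pullback of a $\Gm$-torsor $\Spec R\to Z$. Thus
\[
B[1/h]=R[s]
\]
is a polynomial ring over a two-dimensional domain $R$. Let $L$ be the fraction field of $R$; it has transcendence degree $2$ over $k$. Then
\[
B\subset L[s],
\]
and from now on $\deg$ denotes the degree in $s$, with $\deg0=-\infty$.

Being a unit of $R[s]$, the element $h$ lies in $R$. For each $\varphi\in R$ we therefore have $h^N\varphi\in B\cap L$ for large $N$. It follows that
\begin{equation}\label{eq:frac}
L\ \text{ is the fraction field of }\ B\cap L .
\end{equation}

\subsection*{Step 2: $\theta$ raises degrees by at most $e:=\deg x+\deg y$}
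The residue form $\omega=dx\wedge dy\wedge dz/t$ is regular and nowhere zero on the smooth hypersurface $X\setminus\{0\}$. For every $g\in B$ we have
\[
dx\wedge dy\wedge dg=(\theta g)\,\omega ,
\]
because both sides are derivations in $g$ and they agree on $x,y,z,t$.

Let $\xi,\eta$ be a transcendence basis of $L$ over $k$. Then $d\xi,d\eta,ds$ is a basis of $\Omega^1_{L[s]/k}$. Since $L[s]$ is a localization of $B[1/h]$, the form $\omega$ generates $\Omega^3_{L[s]/k}$. Hence $d\xi\wedge d\eta\wedge ds=c\,\omega$ with $c\in L[s]^\times=L^\times$, and so
\[
\theta g=c\,\det\frac{\partial(x,y,g)}{\partial(\xi,\eta,s)} .
\]
The derivations $\partial_\xi,\partial_\eta$ act on $L[s]$ coefficientwise, so none of $\partial_\xi,\partial_\eta,\partial_s$ increases degrees. Therefore
\begin{equation}\label{eq:jac}
\deg\theta g\le\deg g+e\qquad\text{for all }g\in B .
\end{equation}

\subsection*{Step 3: $x$ and $y$ lie in $L$}
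If $B\cap L\subset k[x,y]$, then $L\subset k(x,y)$ by \eqref{eq:frac}. Both fields have transcendence degree $2$, so $x,y\in L[s]$ are algebraic over $L$ and hence lie in $L$.

Otherwise there is a $g\in B\setminus k[x,y]$ with $\deg g=0$. Apply Lemma~\ref{pell} to it. Both $\theta$ and multiplication by $x$ raise degrees by at most $e$, so $\deg G\le(2m-1)e$ and $\deg\theta G\le2me$. The left side of \eqref{eq:pell} thus has degree at most $4me$. The right side has degree at least $m\deg f$, since $r\ne0$. Hence
\[
\deg f\le4e .
\]
On the other hand, put $M=\max(\deg y^2,\deg x^n)$ and factor
\[
f=\prod_{\zeta^\ell=1}(y^2-\zeta x^n).
\]
The factors are nonzero, and any two of them span the same $k$-vector space as $y^2$ and $x^n$. So at most one factor has degree less than $M$. Using $\ell\ge4$ and $n\ge5$, we get
\[
3M\le(\ell-1)M\le\deg f\le4\deg x+4\deg y\le\Bigl(\frac4n+2\Bigr)M\le\frac{14}{5}M .
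\]
Thus $M=0$, that is, $x,y\in L$.

\subsection*{Step 4: contradiction}
Now $x$ and $f$ are nonzero elements of $L$. Over an algebraic closure of $L$, the equation
\[
(t+\sqrt x\,z)(t-\sqrt x\,z)=f
\]
shows that both factors on the left are constant polynomials in $s$. So $z,t\in L$ as well. Then $B\subset L$, which is impossible because $s\in B[1/h]$. This completes the proof of Theorem~\ref{main}. \qed

\begin{remark}
The argument depends on the coefficient $x$ of $z^2$ not being a square. The threefold $t^2-z^2=f(x,y)$ does contain the cylinder $\{t+z\neq0\}$, and for $g=t+z$ the analogue of the factor $r$ in Lemma~\ref{pell} vanishes.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CPPZ} I.~Cheltsov, J.~Park, Yu.~Prokhorov, M.~Zaidenberg, \emph{Cylinders in Fano varieties}, EMS Surv. Math. Sci. \textbf{8} (2021), 39--105; arXiv:2007.14207.

\bibitem{CPW} I.~Cheltsov, J.~Park, J.~Won, \emph{Affine cones over smooth cubic surfaces}, J. Eur. Math. Soc. \textbf{18} (2016), 1537--1564.

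\bibitem{Di} A.~Dimca, \emph{Singularities and coverings of weighted complete intersections}, J. Reine Angew. Math. \textbf{366} (1986), 184--193.

\bibitem{Do} I.~Dolgachev, \emph{Weighted projective varieties}, in: Group Actions and Vector Fields, Lecture Notes in Math. \textbf{956}, Springer, 1982, 34--71.

\bibitem{DKKW} A.~Dubouloz, I.-K.~Kim, T.~Kishimoto, J.~Won, \emph{Cylinders in weighted Fano varieties}, arXiv:2603.11490.

\bibitem{F} K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\Q$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019), 309--338.

\bibitem{IF} A.~R.~Iano-Fletcher, \emph{Working with weighted complete intersections}, in: Explicit Birational Geometry of 3-folds, Cambridge Univ. Press, 2000, 101--173.

\bibitem{KKW} I.-K.~Kim, J.~Kim, J.~Won, \emph{K-unstable singular del Pezzo surfaces without anticanonical polar cylinder}, arXiv version of November 2023.

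\bibitem{KPZ13} T.~Kishimoto, Yu.~Prokhorov, M.~Zaidenberg, \emph{$\mathbb G_a$-actions on affine cones}, Transform. Groups \textbf{18} (2013), 1137--1153; arXiv:1212.4249.

\bibitem{KPZ14} T.~Kishimoto, Yu.~Prokhorov, M.~Zaidenberg, \emph{Unipotent group actions on del Pezzo cones}, Algebr. Geom. \textbf{1} (2014), 46--56; arXiv:1212.4479.

\bibitem{Ku} S.~Kuroda, \emph{A generalization of the Shestakov--Umirbaev inequality}, arXiv:0707.1361.

\bibitem{L} C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017), 3147--3218.

\bibitem{ML} L.~Makar-Limanov, \emph{On the hypersurface $x+x^2y+z^2+t^3=0$ in $\mathbb C^4$ or a $\mathbb C^3$-like threefold which is not $\mathbb C^3$}, Israel J. Math. \textbf{96} (1996), 419--429.

\bibitem{V} S.~V\'en\'ereau, \emph{A parachute for the degree of a polynomial in algebraically independent ones}, arXiv:0704.1561.

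\bibitem{Xu} C.~Xu, \emph{K-stability of Fano Varieties}, Cambridge Univ. Press, 2025.

\end{thebibliography}

\end{document}
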